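# Stability of non-idling stochastic matching on random hypergraphs

Claude

*Autonomous unpublished manuscript*

## Abstract

In multi-way exchanges and assembly systems, items leave in groups prescribed by a compatibility hypergraph, and a feasible match must often be executed at once. Under this non-idling constraint, stability was known only for special families of hypergraphs. We show that it is the typical behaviour.

On a random $k$-uniform hypergraph of order $n$, with hyperedge probability $p\le 1/2$ and degree at least $n^\varepsilon$, *every* non-idling policy is stable for every arrival measure comparable to the uniform one. If also $p\le n^{-\varepsilon}$, all these policies have a mean backlog of order $p^{-1/(k-1)}$, and idling cannot improve this order. When few classes are unusually frequent, the stability threshold is a largest class probability of order $p^{1/(k-1)}$, whatever the policy. Finally, the random hypergraph process becomes stabilizable without idling exactly when its last isolated node disappears.

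## 1. Introduction

### 1.1 Context and motivation

In a stochastic matching model, items of finitely many classes arrive one at a time and leave in compatible groups. For groups of two, Mairesse and Moyal [9] proved that a connected compatibility graph can be stabilized exactly when it is not bipartite. Three-way kidney exchanges and assemble-to-order systems require larger groups, which led Rahme and Moyal [14, 15] to the model on hypergraphs. Their policies are *non-idling*: an item that can be matched on arrival must be matched.

### 1.2 Problem statement

Rahme's thesis [14] asks which hypergraphs can be stabilized without idling, and for which arrival measures. It gives many obstructions, and a few stable families derived from complete 3-uniform hypergraphs. It concludes that hypergraphs are generally hard to stabilize.

Mathieu [10] and Nguyen and Bušić [13] have since characterized stability when idling is allowed. Their criterion fails for non-idling policies. It was therefore unclear whether non-idling stability is the exception or the rule.

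### 1.3 Objectives and contributions

We answer this question for random hypergraphs.

- At polynomial degrees, all non-idling policies are stable for a wide class of arrival measures. In the sparse range we find the limit of stability and the mean backlog, both up to constant factors (Theorem 1 and Proposition 1).
- Isolated nodes are typically the only obstruction to stabilizability, down to the exact hitting time (Theorem 2).

### 1.4 Outline

Section 2 defines the model and Section 3 reviews earlier work. The results are stated in Section 4, illustrated in Section 5, and proved in Sections 6 to 8.

## 2. Stochastic matching model

Fix $k\ge3$. Let $\mathbb H$ be a $k$-uniform hypergraph on the set of classes $\mathcal V=\{1,\dots,n\}$, and let $\mathbb H[T]$ be the subhypergraph induced on $T$. A set is *independent* if it contains no hyperedge. A node is *isolated* if it lies in no hyperedge. We write $x(T)=\sum_{v\in T}x_v$ and
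$$K(T)=\{w\notin T:\ e\setminus T=\{w\}\text{ for some hyperedge }e\}.$$
When $e\setminus T=\{w\}$, we say that $w$ *completes* $e$ with $T$.

Arrivals are i.i.d. with a law $\mu$ of full support. The *class detail* $x\in\mathbb N^{\mathcal V}$ counts the waiting items. Its support $P$, the set of *present* classes, is independent. An arrival of class $w\notin K(P)$ is stored. An arrival of class $w\in K(P)$ leaves immediately with $k-1$ stored items, along a hyperedge that it completes.

An *admissible policy* $\Phi$ chooses this hyperedge from the ordered list of waiting items and independent randomness. Examples are First Come, First Matched, Match the Longest, and priority rules. It is *class-admissible* if it uses only the class detail.

If no node is isolated, the empty state is accessible from every state under every policy. Indeed, choose a hyperedge containing a present class and send its absent classes in turn. A match occurs within $k-1$ arrivals, so the number of items decreases.

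The model $(\mathbb H,\Phi,\mu)$ is *stable* if its Markov chain is positive recurrent. The hypergraph is *stabilizable* if this holds for some $\mu$ and some admissible $\Phi$.

We write *whp* for "with probability tending to one as $n\to\infty$". We use the standard concentration inequalities [5] and Foster's criterion [11].

## 3. Literature review

**Graphs.** On graphs, Match the Longest is stable whenever some policy is [9]. Other non-idling policies can fail [12].

**Hypergraphs.** By [10, Theorem 3.1] and, independently, [13], some Markovian policy, possibly idling, is stable if and only if $\mu$ lies in the interior of the cone generated by the indicator vectors of the hyperedges. We use this only in Example 3. Kerimov, Ashlagi and Gurvich [7] showed that greedy matching can be suboptimal for larger groups. Mathieu [10] gives a seven-class example in which every non-idling policy is unstable inside the cone.

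**Random compatibilities.** Anderson, Ashlagi, Gamarnik and Kanoria [1] prove that greedy barter exchange has the optimal order of waiting time. Our lower bound on the backlog follows their idea. Their compatibilities are drawn afresh for each agent. Here the hypergraph is drawn once and items share classes, so a single starved class makes the model unstable.

**Random hypergraphs.** Perfect fractional matchings [8, 4] and perfect matchings [6] appear when the last isolated node disappears. Theorem 2 is a dynamic counterpart. It does not follow from these results, because a perfect matching says nothing about the matches that non-idling forces.

Our proof of Theorem 2 uses level sets and expansion as in [4], and safety stocks as in [3]. The shrinking of an exceptional set in the proof of Theorem 1 is in the spirit of expander decoding [16].

## 4. Main results

Fix $\varepsilon\in(0,1)$ and $\kappa\ge1$. Let each $k$-set be a hyperedge of $\mathbb H$ independently, with a probability between $p$ and $\min(\kappa p,1/2)$. Put
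$$N=p^{-1/(k-1)}.$$
Let $\nu$ be a nonrandom probability measure of full support. Write $\mu\asymp\nu$ when $\nu/\kappa\le\mu\le\kappa\nu$. Such a $\mu$ may depend on $\mathbb H$. The classes in
$$J=\{v:\ \nu(v)>n^{-\varepsilon}/N\}$$
are *heavy*, and the others are *light*.

**Theorem 1.** *Assume that $N\ge n^\varepsilon$, $|J|\le n^{\varepsilon/4}$ and $\nu(J)\le n^{-\varepsilon}$. There are $c,C>0$, depending only on $(k,\varepsilon,\kappa)$, such that whp the following hold simultaneously for all $\mu\asymp\nu$ and all admissible $\Phi$.*

1. *If $\max_v\mu(v)\le c/N$, then $(\mathbb H,\Phi,\mu)$ is stable.*
2. *If $\max_v\mu(v)\ge C/N$, then it is not stable.*
3. *If $J=\emptyset$, it is stable and the stationary mean number of waiting items lies in $[cN,CN]$. The lower bound holds in any stationary regime of any nonanticipating policy, idling or not.*

The dense range is much easier.

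**Proposition 1.** *Assume that $N\le n^{\varepsilon/(4k)}$ and $\max_v\nu(v)\le n^{-\varepsilon}$. Then whp $(\mathbb H,\Phi,\mu)$ is stable for all $\mu\asymp\nu$ and all admissible $\Phi$.*

For the second theorem, add the $k$-sets one at a time in uniformly random order. Let $\mathbb H_t$ consist of the first $t$, and let $\tau$ be the first time at which no node is isolated. Clearly $\mathbb H_t$ is not stabilizable for $t<\tau$.

**Theorem 2.** *Whp $\mathbb H_\tau$ is stabilizable by a class-admissible policy. The same holds for $\mathbb H_{\max(t,\tau)}$, for any sequence $t=o(n^k)$.*

## 5. A few examples

Let $\mathbb H(p)$ be the model in which all hyperedge probabilities equal $p$, and let $\mu_{\rm u}$ be the uniform measure.

**Example 1.** Suppose $p\le1/2$ and the expected degree is at least $n^\varepsilon$. Then whp every admissible policy is stable for every $\mu\asymp\mu_{\rm u}$.

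To see this, put $\varepsilon'=\varepsilon/k$, so that $N\le n^{1-\varepsilon'}$. Apply Proposition 1 with $\varepsilon'$ if $N\le n^{\varepsilon'/(4k)}$, and Theorem 1 with $\varepsilon'/(4k)$ otherwise. The case $p=1/2$ covers almost all $k$-uniform hypergraphs.

**Example 2.** Suppose $n^\varepsilon\le N\le n^{1-\varepsilon}$. A uniformly random point of the simplex has largest coordinate $O(\log n/n)$ whp. By Theorem 1 and Fubini's theorem, whp the measures for which *all* admissible policies are stable fill a fraction $1-o(1)$ of the simplex.

**Example 3.** In the same range, whp no admissible policy is maximal, that is, stable whenever some idling policy is.

Take $C$ from Theorem 1 with parameters $(k,\varepsilon/2,2)$, and put $t=C/N$. Let $\mu$ be $(1-kt)\mu_{\rm u}$ plus $t$ times the average indicator vector of the hyperedges through node $1$. Whp this node has degree of order $d=(n/N)^{k-1}$ and codegrees $O(\log n+d/n)$. Hence $\mu(v)=(1+o(1))/n$ for $v\ne1$, and $\mu$ is within a factor two of $(1-t)\mu_{\rm u}+t\delta_1$.

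By Theorem 1(2), no admissible policy is stable for $\mu$. Yet $\mu_{\rm u}$ is interior to the cone of Section 3, by Example 1, and so is $\mu$. Some idling policy therefore stabilizes $\mu$.

## 6. Proof of Theorem 1

An arrival that completes exactly one hyperedge leaves the policy no choice. We show that such forced matches serve every class outside an exceptional set. The other queues are then controlled by independent Poisson processes whose law does not depend on $\mathbb H$. This independence lets us shrink the exceptional set by a power of $n$, and we repeat the step $O(1/\varepsilon)$ times.

Constants depend only on $(k,\varepsilon,\kappa)$, and $n$ is large. Since $\nu(\mathcal V\setminus J)\le n^{1-\varepsilon}/N$, we have $N\le2n^{1-\varepsilon}$. Put $\delta=n^{-\varepsilon/2}$.

### 6.1 Properties of the hypergraph

**Lemma 1.** *Whp $\mathbb H$ has no isolated node, no independent set of size at least $N\log n$, and no hyperedge inside $J$. For each fixed $b$, whp and uniformly over $|T|\le bN$, we have $\nu(T)=o(1)$ and*
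$$e^{-2\kappa\Lambda}-o(1)\le\nu(\mathcal V\setminus K(T))\le e^{-\Lambda}+o(1),\qquad \Lambda=p\binom{|T|}{k-1}.$$

*Proof.* The expected numbers of the three forbidden objects are at most
$$ne^{-p\binom{n-1}{k-1}},\qquad n^me^{-p\binom mk}\ \text{ with }m=\lceil N\log n\rceil,\qquad \kappa p|J|^k.$$
All three tend to zero.

Next, $\nu(T\cup J)\le(b+1)n^{-\varepsilon}$. The events $w\notin K(T)$, for $w\notin T\cup J$, are independent and have probabilities in $[e^{-2\kappa\Lambda},e^{-\Lambda}]$. Also $\sum_{w\notin J}\nu(w)^2\le n^{-\varepsilon}/N$. By Hoeffding's inequality, a deviation of $1/\log n$ has probability at most $2\exp(-2Nn^\varepsilon/\log^2n)$. There are at most $(n+1)^{bN}$ sets $T$. ∎

If $P$ is independent and $P'\subset P$, then $K(P')\subset K(P)$. We can thus fix positive constants $q\le1/10$, $b_0$, $\pi_0$ and $b'$, in this order, such that whp the following hold for all $\mu\asymp\nu$, all sets $T$ and all independent sets $P$:
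$$\mu(T\cup K(T))\le \tfrac1{3k}\quad\text{if }|T|\le2qN,\tag{1}$$
$$\mu(K(P))\ge\tfrac34\quad\text{if }|P|>b_0N,\tag{2}$$
$$\mu\big(\mathcal V\setminus(T\cup K(T))\big)\ge2\pi_0\ \text{ if }|T|\le(b_0+1)N,\qquad \mu(\mathcal V\setminus K(P))\le\pi_0\ \text{ if }|P|\ge b'N.\tag{3}$$
Moreover, $\mu(J\cup K(J))=o(1)$.

For $Q\subset T$ and $s\in T$, put $h(s,Q,T)=N\nu(W)$. Here $W$ is the set of light $w\notin T$ that complete exactly one hyperedge $e$ with $T$, and for which $s\in e\subset Q\cup\{s,w\}$.

**Lemma 2.** *For $0<u<b$ there is $h_0=h_0(u,b)>0$ with the following property. Let $|T|\le bN$, let $Q\subset T$ be a function of $\mathbb H[T]$, and let $m\ge1$. The probability that $|Q|\ge uN$ and at least $m$ nodes $s\in T$ have $h(s,Q,T)<h_0$ is at most $\exp(-mn^{2\varepsilon/3})$.*

*Proof.* Condition on $\mathbb H[T]$ with $|Q|\ge uN$, and fix $B\subset T$ of size $m$. At least $\frac m{k-1}\binom{|Q|-1}{k-2}$ sets of size $k-1$ have the form $\{s\}\cup A$ with $s\in B$ and $A\subset Q\setminus\{s\}$.

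Consider the event that a light $w\notin T$ completes exactly one hyperedge $e$ with $T$, and that $e\setminus\{w\}$ has this form. Its probability is at least
$$p\,\frac m{k-1}\binom{|Q|-1}{k-2}e^{-2\kappa b^{k-1}}\ge\frac{3h_0m}N$$
for a suitable constant $h_0$. These events are independent over $w$.

The total $N\nu$-weight of the successful $w$ is at most $\sum_{s\in B}h(s,Q,T)$. Its mean is at least $2h_0m$, and each summand is at most $n^{-\varepsilon}$. It is therefore below $h_0m$ with probability at most $\exp(-h_0mn^\varepsilon/4)$. Sum over the at most $n^m$ sets $B$. ∎

There are at most $(n+1)^{2bN}$ pairs $Q\subset T$ with $|T|\le bN$. Hence whp, for all such pairs with $|Q|\ge uN$,
$$\#\{s\in T:\ h(s,Q,T)<h_0(u,b)\}\le\delta N.\tag{4}$$

The next lemma gives a much better bound when most of $T$ is chosen independently of $\mathbb H$.

**Lemma 3.** *For each $b$ there is $h_1=h_1(b)>0$ with the following property. Fix $R\subset T_0$ with $|R|\ge N/(4\kappa)$ and $|T_0|\le bN$. With probability at least $1-\exp(-n^{\varepsilon/2})$, the pair $(R,T_0)$ is* regular, *in this sense. For every $Y\subset\mathcal V$ with $|Y|\le N/\log^2n$, let $T=T_0\cup Y$ and let $Q$ be the set of nodes of $R$ lying in no hyperedge of $\mathbb H[T]$. Then at most $\delta|Y|$ nodes $s\in T$ have $h(s,Q,T)<h_1$.*

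*Proof.* Put $\pi=e^{-2\kappa b^{k-1}}$. Take $R'\subset R$ of size $\lceil\theta N\rceil$, where $\theta$ is a small constant. We control three counts.

- Each node of $R'$ forms no hyperedge with $k-1$ nodes of $T_0\setminus R'$ with probability at least $\pi$, independently. So at least $\pi\theta N/2$ nodes have this property, except with probability $e^{-\Omega(N)}$.
- The mean number of hyperedges of $\mathbb H[T_0]$ with at least two nodes in $R'$ is $O(\theta^2N)$. For small $\theta$, there are at most $\pi\theta N/(8k)$ of them, except with probability $e^{-\Omega(N)}$.
- For a given $Y$, the mean number of hyperedges of $\mathbb H[T]$ meeting $Y$ is $O(|Y|)=o(N)$. There are at most $\pi\theta N/(8k)$ of them, except with probability $e^{-\Omega(N)}$.

There are only $e^{O(N/\log n)}$ sets $Y$. Thus $|Q|\ge\pi\theta N/4$ for all $Y$, except with probability $e^{-\Omega(N)}$.

Now set $h_1=h_0(\pi\theta/4,b+1)$ and apply Lemma 2 with $m=\lfloor\delta|Y|\rfloor+1$. The sum of the failure probabilities over $Y$ is at most
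$$\sum_{i=0}^n n^i\exp\big(-\max(1,\delta i)\,n^{2\varepsilon/3}\big)\le(n+1)\exp(-n^{2\varepsilon/3}/2).\qquad∎$$

### 6.2 Auxiliary Poisson processes

Run the model in continuous time, with class $v$ arriving at rate $N\mu(v)$. This changes neither stability nor the stationary law. Let $X_t$ be the class detail and $P_t$ its support. A *round* is an interval $(t,t+1]$ with $t$ an integer. Put
$$a=\lceil23/\varepsilon\rceil,\quad r=\lceil4/\varepsilon\rceil,\quad \ell=\lceil\log^2n\rceil,\quad L=(r+3)\ell,\quad b_1=b_0+ab'+2.$$

For $v\in P$, let $f(v,P)$ be the total arrival rate of the classes that complete exactly one hyperedge with $P$, this hyperedge containing $v$. Such an arrival removes a class-$v$ item under every policy. By the definitions,
$$f(v,P)\ge h(v,Q,T)/\kappa\qquad\text{whenever }Q\cup\{v\}\subset P\subset T.\tag{5}$$

Fix $\gamma>0$. Say that $v$ is *$\gamma$-served* at time $t$ if $v\in P_{t-}$ and $f(v,P_{t-})\ge(k-1)\gamma$. We define two families of point processes.

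- The process $\sigma_v$ has points only in the second halves of rounds. There, an arrival completing exactly one hyperedge picks one of its $k-1$ partners uniformly. If the class $v$ so picked is $\gamma$-served, this time becomes a point of $\sigma_v$ with probability $(k-1)\gamma/f(v,P_{t-})$. While $v$ is not $\gamma$-served, $\sigma_v$ copies an independent Poisson process of rate $\gamma$.
- For light $v$, the process $\alpha_v$ consists of the stored arrivals of class $v$, together with auxiliary points that bring its intensity up to $\kappa N\nu(v)$.

Every point of $\sigma_v$ at which $v$ is $\gamma$-served removes a class-$v$ item.

These processes have deterministic intensities and no common jumps. By Watanabe's theorem [2, Chapter II], they are therefore independent Poisson processes. Extend them independently to negative times. For integer $t$, let
$$G_t=\{v\notin J:\ \sigma_v((u,t])<a\text{ for some point }u\le t\text{ of }\alpha_v\}.$$
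The events $v\in G_t$ are independent. Each has probability at most $\kappa N\nu(v)(2a/\gamma+1)$.

Let $R_t^+$ be the set of light classes arriving in the round $(t,t+1]$, after adding auxiliary arrivals up to rate $\kappa N\nu(v)$. Let $R_t^-\subset R_t^+$ be the set of light classes arriving in its first half, after thinning to rate $N\nu(v)/\kappa$. These two sets are independent of $G_t$.

Consequently, **the law of $(R_t^-,\,G_t\cup R_t^+)$ depends neither on $\mathbb H$, $\mu$ and $\Phi$, nor on $t$ and the initial state.** Except with probability $e^{-\Omega(N)}$, this pair meets the size conditions of Lemma 3 with $b(\gamma)=2\kappa(2a/\gamma+2)$.

Define
$$\gamma_0=\frac{h_0(q/2,\,b_1+1)}{\kappa(k-1)},\qquad \gamma_{j+1}=\frac{h_1(b(\gamma_j))}{\kappa(k-1)}.$$
Carry out the construction for each $\gamma_j$, $j\le r$, and write $\sigma_v^j$ and $G_t^j$ for the results. No independence between different values of $j$ is needed.

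By Lemma 3 and Markov's inequality, whp $\mathbb H$ has the following property. For each $j<r$, conditionally on $\mathbb H$, the pair $(R_t^-,G_t^j\cup R_t^+)$ is regular with probability at least $1-n^{-30}$. Fix a hypergraph with this property, satisfying also Lemma 1, (1)–(3), and (4) with $(u,b)=(q/2,b_1+1)$.

### 6.3 Drift over one window

Let $F(x)=\sum_{v\notin J}(x_v-a)^+$. Let $E_j$ be the set of classes that are present but not $\gamma_j$-served at some time of $((j+1)\ell,L]$ lying in the second half of a round.

**Proposition 2.** *For every $\mu\asymp\nu$, every admissible policy and every initial state, there is an event $\mathcal G$ of probability at least $1-n^{-20}$ on which*
$$F(X_L)\le(F(X_0)-1)^+.$$
*If $F(X_0)=0$, then on $\mathcal G$ we also have $E_r=\emptyset$, $|P_L|\le b_1N$ and $P_{L-1}\subset G^r_{L-1}\cup J$.*

*Proof.* Put $\theta=1/\lceil4k/q\rceil$. Let $\mathcal G$ be the event that, during $[0,L]$:

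- (G1) each light class has at most $a$ arrivals;
- (G2) each $\sigma_v^j$ has at least $\gamma_j\ell/4>5a$ points in every block of $\ell$ consecutive rounds;
- (G3) all the pairs $(R_t^-,G_t^j\cup R_t^+)$, $j<r$, are regular;
- (G4) each interval $(i\theta,(i+1)\theta]$ contains at most $2\theta N$ arrivals;
- (G5) the martingale parts of the three processes in Step 1 stay within $N^{2/3}$ of zero.

Condition (G1) fails with probability at most $n(\kappa n^{-\varepsilon}L)^{a+1}\le n^{-21}$. Conditions (G2) and (G4) follow from Poisson tail bounds, and (G3) from our choice of $\mathbb H$. Condition (G5) follows from the exponential martingale inequality, since the jumps are at most $k$ and occur at rate at most $N$. So $\mathbb P(\mathcal G)\ge1-n^{-20}$. We now work on $\mathcal G$.

*Step 1: the size of the support.* Suppose first that $|P_t|>b_0N$ throughout $[0,\ell]$. An arrival in $K(P_t)\setminus(J\cup K(J))$ removes a stored light item. By (2), the number of light items has drift at most $-N/3$, so it falls by at least $\ell N/4$.

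This number always lies between $F$ and $F+aN\log n$, by Lemma 1. After time $\ell$, (G1) and Lemma 1 show that $F$ grows by at most $aN\log n$. Hence
$$F(X_L)\le F(X_0)+2aN\log n-\ell N/4\le F(X_0)-1.$$
This proves the proposition in that case, which cannot occur when $F(X_0)=0$.

Otherwise, let $t_0\le\ell$ be the first time at which $|P_{t_0}|\le b_0N$. Put $U=P_{t_0}\cup J$, and let $m_t$ count the items of classes outside $U$, for $t\ge t_0$.

Only an arrival outside $K(P_t)$ can raise $m_t$, and it does so by one. An arrival in $K(P_t)\setminus(U\cup K(U))$ lowers $m_t$. By (G1), $m_t\ge ab'N$ implies $|P_t|\ge b'N$, and then (3) makes the drift of $m_t$ nonpositive. Thus $m_t\le(ab'+1)N$ up to time $L$.

Finally, by (1), the drift of $|P_t|$ is at least $N/2$ while $|P_t|\le2qN$. Together these bounds give
$$qN\le|P_t|\le b_1N\qquad(\ell\le t\le L).\tag{6}$$

*Step 2: the first exceptional set.* Consider an interval from (G4) inside $[\ell,L]$. Let $Q$ be the set of classes present throughout it, and $T$ the set of those present at some time in it. By (6) and (G4), $|Q|\ge qN/2$ and $|T|\le(b_1+1)N$. Hence (4) and (5) give
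$$|E_0|\le L\delta N/\theta.$$

*Step 3: domination.* Let $B$ be the set of light classes with at least $4a$ items at time zero. Put $Y_j=B\cup J\cup E_j$. We claim that
$$P_t\subset G_t^j\cup Y_j\qquad\text{for all integers }t\in[(j+2)\ell,L].\tag{7}$$

Let $v\in P_t\setminus Y_j$. Class $v$ has fewer than $5a$ items in the whole window. During $(t-\ell,t]$, each point of $\sigma_v^j$ at which $v$ is present removes one of them. By (G2), $v$ is therefore absent at some time of $[t-\ell,t]$.

Let $u\le t$ be the last time at which $v$ becomes present. Then $u$ is a point of $\alpha_v$. At most $a$ items of class $v$ arrive in $[u,t]$, and one remains at time $t$. Hence $\sigma_v^j((u,t])<a$, which proves (7).

*Step 4: contraction.* Suppose that $j<r$ and $|Y_j|\le N/\log^2n$. Consider a round $(t,t+1]$ with $t\ge(j+2)\ell$. By (7), all classes present or arriving in this round belong to
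$$T=G_t^j\cup R_t^+\cup Y_j.$$

Let $Q$ be the set of nodes of $R_t^-$ lying in no hyperedge of $\mathbb H[T]$. These classes arrive in the first half and cannot be matched during the round. They are therefore present throughout the second half.

By (G3) and (5), at most $\delta|Y_j|$ classes are ever present but not $\gamma_{j+1}$-served in that second half. The dependence of $Y_j$ on the whole trajectory is harmless, because regularity concerns every set $Y$. Summing over rounds,
$$|E_{j+1}|\le L\delta\,(|B|+|J|+|E_j|).$$

If $|B|>N/(2\log^2n)$, Step 2 already gives $|E_0|\le|B|/10$. Otherwise the size condition on $Y_j$ holds by induction, and
$$|E_r|\le2L\delta(|B|+|J|)+(L\delta)^r|E_0|=o(|B|)+o(1).$$
Since $|E_r|$ is an integer, $|E_r|\le|B|/10$. In both cases, $|E_j|\le|B|/10$ for some $j\in\{0,r\}$.

*Step 5: conclusion.* Let $v\notin E_j$ be light. If $v$ is absent at some time of $[L-\ell,L]$, it ends with at most $a$ items. Otherwise it loses more than $5a$ items in that interval, which is possible only for $v\in B$.

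The term of $v$ in $F$ thus ends at zero if $v\notin B$, and falls by at least $3a$ if $v\in B$. The term of a light class in $E_j$ rises by at most $a$. Hence
$$F(X_L)-F(X_0)\le-3a\cdot\tfrac9{10}|B|+\tfrac a{10}|B|\le-|B|.$$

If $B=\emptyset$, then $E_r=\emptyset$ and $F(X_L)=0$. The last assertions of the proposition follow from (6) and (7). ∎

### 6.4 Concluding the proof

Let $A$ be the number of arrivals in $[0,L]$, and put $\xi=(A+1)\mathbf 1_{\mathcal G^c}$. By Proposition 2 and the Cauchy–Schwarz inequality, from every initial state,
$$F(X_L)\le(F(X_0)-1)^++\xi,\qquad \mathbb E\xi\le\mathbb E\xi^2\le n^{-8}.\tag{8}$$

**Assertion 1.** Take $c\le\gamma_r/(8(r+3))$ and put $\Psi(x)=n^2F(x)+\|x_J\|_2$, where $x_J$ is the restriction of $x$ to $J$. If $F(x)\ge1$, the drift of $\Psi$ over the window is at most $-n^2+n^{-6}+NL\le-1$.

Suppose $F(x)=0$. A heavy class receives at most $cL\le\gamma_r\ell/8$ items on average. If its initial queue is large enough, it stays present with probability close to one. On $\mathcal G$ it then loses at least $\gamma_r\ell/4$ items, because $E_r=\emptyset$. Its mean increment is therefore at most $-\gamma_r\ell/16$.

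Now use
$$\|y+\Delta\|_2\le\|y\|_2+\frac{y\cdot\Delta}{\|y\|_2}+\frac{\|\Delta\|_2^2}{2\|y\|_2}.$$
As $\|x_J\|_2\to\infty$ with $n$ fixed, the upper limit of the drift of $\|x_J\|_2$ is at most $-\gamma_r\ell/16\le-2$. The term $n^2F$ contributes at most $n^{-6}$.

So $\Psi$ has drift at most $-1$ outside a finite set. Foster's criterion, applied at the multiples of $L$, gives stability.

**A stationary estimate.** Squaring (8) gives
$$F(X_L)^2\le F(X_0)^2-F(X_0)+2F(X_0)\xi+\xi^2.$$
A drift bound $-\varphi+\chi$ for a nonnegative function, with $\varphi,\chi\ge0$, implies $\mathbb E\varphi\le\mathbb E\chi$ in stationarity [11, Theorem 14.3.7]. Whenever the model is stable, its stationary version therefore satisfies $\mathbb EF\le2n^{-8}$, and
$$\mathbb P(F(X_0)=0,\ \mathcal G)\ge1-3n^{-8}.\tag{9}$$

**Assertion 3.** If $J=\emptyset$, then $\max\mu\le\kappa n^{-\varepsilon}/N$, so the model is stable. The number of items is at most $F+a|P|$. By (9) and Proposition 2, its stationary mean is at most $ab_1N+o(1)$.

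For the lower bound, consider any stationary nonanticipating policy. A fraction $1/k$ of the items are the last to arrive in their match. On arrival, such an item has its class in $P\cup K(P)$. By (1),
$$\tfrac1k\le\mathbb E\,\mu(P\cup K(P))\le\tfrac1{3k}+\mathbb P(|P|>2qN).$$
The mean number of items is thus at least $qN/k$.

**Assertion 2.** Suppose that the model is stable, and let $v\in J$. In stationarity, the mean number of class-$v$ items matched during the last round of the window is $N\mu(v)$.

On the event in (9), every match in that round lies in $G_{L-1}^r\cup R_{L-1}^+\cup J$. It contains a light class, which has at most $2a$ items in the whole window. So each hyperedge is used at most $2a$ times. The complementary event contributes $o(1)$ to the mean, by Cauchy–Schwarz. Hence
$$N\mu(v)\le2aD_v+o(1),\qquad D_v=\sum_{e\in\mathbb H,\ v\in e\not\subset J}\ \prod_{u\in e\setminus J}\omega_u,$$
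where $\omega_u=\mathbb P(u\in G^r_{L-1}\cup R^+_{L-1})\le b(\gamma_r)N\nu(u)$ does not depend on $\mathbb H$, $\mu$ or $\Phi$.

As a function of the random hypergraph, $D_v$ is a sum of independent terms of size $O(n^{-\varepsilon})$. Its mean is at most $\kappa p(|J|+b(\gamma_r)N)^{k-1}=O(1)$. Its variance is therefore $O(n^{-\varepsilon})$.

By Chebyshev's inequality and $|J|\le n^{\varepsilon/4}$, whp all the $D_v$ are bounded by one constant. Stability then forces $N\mu(v)<C$ for all heavy classes, and light classes satisfy this automatically. ∎

## 7. Proof of Theorem 2

We find a stabilizable induced subhypergraph, called a core, and add the other nodes one at a time with small arrival probabilities. Auxiliary notation from Section 6 is not retained.

### 7.1 Lipschitz Lyapunov functions

For a function $F$ of the class detail, put $\mathcal TF(x)=\sum_v\mu(v)\min F(x')$. The minimum is over the states $x'$ that a non-idling rule can produce when $v$ arrives in state $x$.

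Call $(\mathbb H,\mu)$ *Lipschitz-stable* if some nonnegative Lipschitz $F$ satisfies $\mathcal TF(x)\le F(x)-1$ for all $x\ne0$. The minimizing choices then form a class-admissible policy, which is stable by Foster's criterion.

**Lemma 4.** *Suppose that $\mathbb H$ has no isolated node and that $F\ge0$ is Lipschitz. Suppose that there are $\ell$ and $\eta>0$ such that, for every $x$ outside a finite set, some non-idling strategy achieves $\mathbb E_xF(X_j)\le F(x)-\eta$ for some $j\in\{1,\dots,\ell\}$. Then $(\mathbb H,\mu)$ is Lipschitz-stable.*

*Proof.* The empty state is accessible. After enlarging $\ell$ and adding a large multiple of $\mathbf 1_{x\ne0}$ to $F$, the hypothesis holds for all $x\ne0$.

Put $W=\min_{0\le j<\ell}(\mathcal T^jF+j\eta/\ell)$. Since $\mathcal T$ is monotone,
$$\mathcal TW\le\min_{1\le j\le\ell}(\mathcal T^jF+j\eta/\ell)-\eta/\ell.$$
At $x\ne0$ the last minimum is at most $F(x)$, and hence at most $W(x)$. Finally, $W-F$ is bounded, so $W$ is Lipschitz. Take $\ell W/\eta$. ∎

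**Lemma 5.** *Let $v$ lie in a hyperedge $e$, and suppose that $(\mathbb H[\mathcal V\setminus\{v\}],\mu')$ is Lipschitz-stable. Then so is $(\mathbb H,(1-t)\mu'+t\delta_v)$ for small $t>0$.*

*Proof.* Let $F$ be the given function and $\lambda$ its Lipschitz constant for the $\ell^1$ norm. Put $F'(x)=F(x_{-v})+Mx_v$ with $M\ge2k\lambda$, where $x_{-v}$ omits coordinate $v$. Use a hyperedge containing $v$ whenever possible, and otherwise use the given policy.

An arrival of $v$ raises $F'$ by at most $M$. Consuming a stored $v$ lowers $F'$ by at least $k\lambda$, which is better than any move of the given policy. So the drift is at most $-(1-t)+tM$ when $x_{-v}\ne0$.

Suppose that $x_{-v}=0$ and $x_v>0$, and let $t\le1/2$. The next $k-1$ arrivals form $e\setminus\{v\}$ with probability at least $\pi=2^{-k}\prod_{u\in e\setminus\{v\}}\mu'(u)$. The drift over these steps is at most $k^2\lambda+ktM-\pi M$.

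Choose $M$ large, then $t$ small, and apply Lemma 4. ∎

### 7.2 Cores

A *link* of a node $z$ is a set $A$ such that $A\cup\{z\}$ is a hyperedge. Consider a hypergraph whose nodes are split into three nonempty sets $S$, $M$ and $Z$, as follows.

- The hyperedges inside $S\cup M$ are exactly the blocks of a partition of $M$.
- Each $z\in Z$ has $D$ designated *$S$-links* inside $S$ and $D$ designated *$M$-links* inside $M$.
- Each $z\in Z$ has one designated *mixed link*, with one node in $M$ and $k-2$ in $S$.

The other hyperedges meeting $Z$ are arbitrary. For $B\subset S$, put
$$d(B)=\frac1D\sum_{z\in Z}\ \sum_{A\ S\text{-link of }z}|A\cap B|,$$
so that $d(S)=(k-1)|Z|$. Let $\theta=1/(4k)$ and $\delta_0=\theta/(8(k+1))$. The hypergraph is a *core* if it satisfies four conditions.

- (C1) We have $d(\{s\})>0$ for all $s\in S$. If $y\in\mathbb R^S$ has, for each $z$, the same sum on all $S$-links of $z$, then $y$ is constant.
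- (C2) Every node of $M$ lies in a mixed link.
- (C3) For each $B\subset S$, either at most $d(B)/(2(k-1))$ nodes of $Z$ have all their $S$-links meeting $B$, or $d(S\setminus B)\le\delta_0|Z|$.
- (C4) Every $P\subset M$ with $|P|\ge|M|/(4k)$ contains an $M$-link of at least half the nodes of $Z$.

The policy below keeps a stock of each class in $S$. When stocks are low, it diverts the arrivals in $Z$ towards $M$.

**Proposition 3.** *Every core is Lipschitz-stable for some $\mu$.*

*Proof.* Give rate $1$ to each $z\in Z$, rate $(1-\eta)d(\{s\})$ to each $s\in S$, and rate $\theta|Z|/|M|$ to each node of $M$. Let $\mu$ be proportional to these rates. Drifts are expressed in the unnormalized rates.

We choose $\eta>0$ small, $\ell$ large, $\rho>0$ small and $L>\ell$ large, in this order. Constants may depend on the core.

Let $\psi$ vanish on $(-\infty,0]$ and have derivative $\min(t/L,1)$ for $t\ge0$. Put $F=F_-+\rho F_+$, where
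$$F_-(x)=\sum_{s\in S}\psi(2L-x_s)+(k-1)x(Z),$$
$$F_+(x)=\sum_{s\in S}\psi(x_s-2L)+\sum_{\text{blocks }e}\ \sum_{u,u'\in e}\psi(x_u-x_{u'}).$$
Over $\ell$ steps from $x$, replacing $F$ by its linearization at $x$ causes an error $O(\ell^2/L)$. By Lemma 4, it suffices to find a negative drift for the linearization, with a bound independent of $L$.

Put $\beta_s=\psi'(2L-x_s)$ and $\beta^*=\max_s\beta_s$. A class with $\beta_s<1$ has more than $L$ items, so it stays present for $\ell$ steps.

*Case 1: $\beta^*\ge\sqrt\rho$.* For $\ell$ steps, let an arriving $z\in Z$ use a fully present $M$-link if there is one. Otherwise let it use, if possible, a fully present $S$-link minimizing $\max_{s\in A}\beta_s$. Other choices are arbitrary.

For $B\subset S$, put $\Lambda_B(X)=(k-1)X(Z)-X(B)$. The linear part of $F_-$ is $\int_0^{\beta^*}\Lambda_{\{\beta>u\}}\,du$. This remains true when $\beta^*<1$, since all of $S$ is then present and no item of $Z$ is stored.

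Fix $B=\{\beta>u\}\ne\emptyset$. All classes of $S\setminus B$ stay present. Regard each arrival as an insertion, possibly followed by the removal of a hyperedge.

Insertions give $\Lambda_B$ the drift $(k-1)|Z|-(1-\eta)d(B)$. A removal never raises $\Lambda_B$. It lowers it by $k-1$ if it uses a node of $Z$ and a link disjoint from $B$. It lowers it by at least $1$ if it meets both $Z$ and $M$.

Under the first alternative of (C3), every $z$ having an $S$-link disjoint from $B$ uses a link disjoint from $B$. The drift of $\Lambda_B$ is then at most
$$d(B)/2-(1-\eta)d(B)\le-1/(4D).$$

Under the second alternative, the drift is at most $2\delta_0|Z|-g$, where $g$ is the current rate of matches meeting both $Z$ and $M$. Let $\pi$ be the number of present classes in $M$, and $\dot\pi$ its drift. We claim that, in every state,
$$\dot\pi+(k+1)g\ge\theta|Z|/2.\tag{10}$$

If $\pi\ge|M|/(4k)$, then $g\ge|Z|/2$ by (C4). Also $\dot\pi\ge-kg-k\theta|Z|$, and (10) follows.

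If $\pi<|M|/(4k)$, at least $3|M|/4$ nodes lie in blocks with no present class. An arrival of such a node either raises $\pi$ or is counted in $g$. At most $\pi/(k-1)$ blocks can be completed, so block matches lower $\pi$ at rate at most $\theta|Z|/4$. Matches counted in $g$ lower $\pi$ at rate at most $(k-1)g$. Hence $\dot\pi\ge\theta|Z|/2-kg$, which again gives (10).

Since $\pi$ is bounded, the mean of $g$ over $\ell$ steps is at least $4\delta_0|Z|-O(1/\ell)\ge3\delta_0|Z|$. Under either alternative, $\Lambda_B$ thus falls in expectation by at least $c_1\ell$, with $c_1>0$ independent of $\rho$ and $L$. The linearization of $F$ changes in expectation by at most $-c_1\ell\sqrt\rho+O(\ell\rho)$, which is negative for small $\rho$.

*Case 2: $\beta^*<\sqrt\rho$.* All of $S$ is present, so $x(Z)=0$. Let $y$ be the gradient of $F$ on $S\cup M$, and $y^*$ its maximum.

Each block contains an absent class. Outside a finite set of states, some $x_s\ge3L$ with $s\in S$, or some $x_u\ge L$ with $u\in M$. In both cases $y^*\ge\rho$. Note also that $y$ sums to zero on each block, and that a class $u\in M$ with $y_u>0$ is present.

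Let an arriving $z$ use the fully present designated link $A$ with the largest sum $y(A)$. Let $\bar y_z$ be the average of $y(A)$ over its $S$-links. Arrivals in $S$ are stored. Arrivals in $M$ and block matches contribute zero to the drift of $y\cdot X$. This drift therefore equals
$$-\Gamma-\eta\sum_z\bar y_z,\qquad \Gamma=\sum_z\big(\max_Ay(A)-\bar y_z\big),$$
and every term of $\Gamma$ is nonnegative.

Let $y_-$ and $y_+$ be the minimum and maximum of $y$ on $S$. By (C1) and compactness, $\Gamma$ is at least a positive constant times $y_+-y_-$. If $y^*$ is attained on $M$, (C2) also gives
$$\Gamma\ge(y^*-y_-)-(k-1)(y_+-y_-).$$
In all cases $\Gamma\ge c_2(y^*-y_-)$, with $c_2>0$ depending only on the core.

Finally, $\sum_z\bar y_z\ge(k-1)|Z|y_-$. If $\eta(k-1)|Z|\le c_2$, the drift is at most $-\eta(k-1)|Z|\rho$. ∎

### 7.3 Finding a core

Put
$$p_c=\frac{\log n}{\binom{n-1}{k-1}},\qquad p_-=\Big(1-\frac1{2k}\Big)p_c,\qquad p=\Big(1-\frac1{2k}\Big)\max\Big(p_c,\frac t{\binom nk}\Big).$$
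Couple all the hypergraphs through independent uniform labels on the $k$-sets. By the standard threshold for isolated nodes, whp
$$\mathbb H(p_-)\subset\mathbb H_\tau\subset\mathbb H(2p_-),\qquad \mathbb H(p)\subset\mathbb H_{\max(t,\tau)}\subset\mathbb H(2p).$$

**Lemma 6.** *Whp $\mathbb H_{\max(t,\tau)}$ has an induced core with at least $n/(\log\log n)^{O(1)}$ nodes.*

*Proof.* Fix $D\ge2$ so large that
$$(k-1)\big(1-(\delta_0/k)^{k-1}\big)^{D-1}\le\tfrac13.$$
Put $N=p^{-1/(k-1)}$, which tends to infinity. Put $\gamma=\max(1/\log\log n,\,N^{-1/2})$, $m=k\lfloor\gamma N\rfloor$ and $q=(2D+1)(k-1)$.

*Candidates.* First reveal $\mathbb H(n^{1-k})$. By a second moment computation, whp it has linearly many isolated nodes and linearly many isolated hyperedges. Let $S'$ consist of $m$ isolated nodes, and let $M'$ be the union of $m/k$ isolated hyperedges, our blocks. The expected number of further hyperedges of $\mathbb H(2p)$ inside $S'\cup M'$ is $O(pm^k)=o(m)$. So whp there are $o(m)$ of them.

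Call $z\notin S'\cup M'$ a *candidate* if it has $2D+1$ pairwise disjoint links in $\mathbb H(p)$, of the types required in a core. Reserving a separate part of $S'\cup M'$ for each link shows that this has probability $\Omega(\gamma^q)$. These events are independent over $z$. Whp the number $n'$ of candidates is $\Omega(n\gamma^q)$, and so $n'/m\to\infty$.

Each candidate chooses one ordered system of such links uniformly, filling $q$ *slots* with distinct nodes. By symmetry, the fillings are independent and uniform among those of the prescribed types. Whp they have two properties.

- (R1) For all $P,P'\subset S'\cup M'$, and every event determined by which slots fall in $P$ and in $P'$, the proportion of candidates realizing the event is within $o(1)$ of its probability.
- (R2) For each fixed $\zeta>0$ there is $b>0$ such that, for every $T$ with $|T|\le bm$, at most $\zeta n'|T|/m$ candidates have two slots in $T$.

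Property (R1) follows from Hoeffding's inequality, as there are $e^{O(m)}$ choices and $m=o(n')$. For (R2), a candidate has two slots in a given $i$-set with probability at most $q^2i^2/m^2$. With $b=\zeta/(2eq^2)$, the failure probability is at most
$$\sum_{1\le i\le bm}\Big[\frac{2em}i\Big(\frac{eq^2i}{\zeta m}\Big)^{\zeta n'/m}\Big]^i=o(1).$$

*Pruning.* The *key slot* for nodes of $S'$ is the first slot of the first $S$-link. For nodes of $M'$, it is the $M$-slot of the mixed link. Whenever we delete a node, we delete its block, if it has one, and all candidates using a deleted node.

First delete the nodes of the $o(m)$ unwanted hyperedges. Then repeatedly delete any node that fills the key slot of fewer than $n'/(4m)$ remaining candidates.

Suppose that the last rule is applied $\lceil cm\rceil$ times, where $c>0$ is a small constant. Let $B_1$ be the set of nodes to which it was applied, and $B$ the set of all nodes deleted so far. Then $|B|\le2k|B_1|$.

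By (R1), there are $(1-o(1))n'|B_1|/m$ pairs $(z,v)$ in which $v\in B_1$ fills a key slot of $z$. In at most $n'|B_1|/(4m)$ of them, $z$ still remained when $v$ was deleted. In the others, $z$ has two slots in $B$. Each $z$ occurs in at most two pairs, so (R2) with $\zeta=1/(16k)$ bounds their number by $n'|B_1|/(4m)$. This is a contradiction.

Thus only $o(m)$ nodes of $S'\cup M'$ are deleted. By (R1), only $o(n')$ candidates are deleted. Let $S$, $M$ and $Z$ be the remaining sets. The hyperedges inside $S\cup M$ are exactly the remaining blocks, (C2) holds, and
$$d(B)\ge n'|B|/(4Dm)\qquad(B\subset S).\tag{11}$$

*Condition (C4).* This follows from (R1), since $(1-(4k)^{1-k})^D\le1/3$.

*Condition (C3).* If $|S\setminus B|\le\delta_0m/k$, then (R1) gives the second alternative. Otherwise $x=|B|/m\le1-\delta_0/k$. Take $b$ from (R2) with $\zeta=1/(8kD)$.

If $x\le b$, a candidate all of whose $S$-links meet $B$ has two slots in $B$. So (R2) and (11) give the first alternative.

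If $x>b$, then (R1) gives $d(B)=(k-1+o(1))n'x$. It also bounds the number of such candidates by
$$n'\big(1-(1-x)^{k-1}\big)^D+o(n')\le n'x/3+o(n').$$
Again the first alternative holds.

*Condition (C1).* Positivity follows from (11). Let $y$ have equal sums on the $S$-links of each $z\in Z$, and take $b<1/2$ from (R2) with $\zeta=1/5$. Let $P$ and $P'$ carry the $\lfloor bm/2\rfloor$ largest and smallest values of $y$.

By (R1), some $z\in Z$ has one $S$-link inside $P$ and another inside $P'$. Hence $\min_Py=\max_{P'}y$. After subtracting this constant, the support $T$ of $y$ has at most $bm$ nodes.

Equality of the sums forces every remaining candidate whose first $S$-slot lies in $T$ to have a second slot in $T$. There are at least $n'|T|/(4m)$ such candidates. By (R2), $T$ is empty. ∎

### 7.4 Concluding the proof

**Lemma 7.** *Fix $C_0$. Whp, for every $U\ne\mathcal V$ with $|U|\ge n/(\log\log n)^{C_0}$, some hyperedge of $\mathbb H_\tau$ has exactly one node outside $U$.*

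*Proof.* For $|U|\le n/2$, the probability that $\mathbb H(p_-)$ has no such hyperedge is $e^{-\omega(n)}$. We can sum this over all $U$.

Now let $T=\mathcal V\setminus U$ have size $j\le n/2$, and suppose that $U$ is a counterexample. No hyperedge of $\mathbb H(p_-)$ meets $T$ exactly once. Since $\mathbb H_\tau$ has no isolated node, at least $j/k$ hyperedges of $\mathbb H(2p_-)$ meet $T$ at least twice.

These two events are independent. The mean number of hyperedges of the second kind is $O(j^2\log n/n)$. For a constant $C$, the total probability is therefore at most
$$\sum_{1\le j\le n/2}\Big[\frac{en}j\Big(\frac{Cj\log n}n\Big)^{1/k}e^{-p_-\binom{n-j}{k-1}}\Big]^j.$$
The bracket is at most $n^{-1/(2k)+o(1)}$ for $j\le n/\log n$, and at most $n^{-2^{-k}+o(1)}$ for larger $j$. The sum tends to zero. ∎

Start from the core of Lemma 6, which is Lipschitz-stable by Proposition 3. By Lemma 7, the other nodes can be added one at a time, each forming a hyperedge with nodes already added. Lemma 5 preserves Lipschitz-stability at every step. This proves Theorem 2. ∎

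## 8. Proof of Proposition 1

Here $n^\varepsilon\gg N\log^3n$. The proof of Lemma 1 therefore applies, with $\nu$ in its entirety playing the role of the light classes. Whp there is no isolated node, independent sets have at most $N\log n$ nodes, and (2) holds for some $b_0$.

Moreover, there is $c_1>0$ such that whp, for all $T$ with $|T|\le b_0N+k$:

- $\mu(\mathcal V\setminus(T\cup K(T)))\ge c_1$;
- for each $(k-1)$-set $A\subset T$, the classes $w$ for which $A\cup\{w\}$ is the only hyperedge completed with $T$ have $\mu$-measure at least $c_1p$.

For the second point, the $\nu$-measure of these classes is a sum of independent terms at most $n^{-\varepsilon}$, with mean $\Omega(p)$. Chernoff's bound fails with probability $e^{-\Omega(pn^\varepsilon)}$, and $pn^\varepsilon\ge n^{3\varepsilon/4}$ absorbs the union bound.

Suppose that $|P|\le b_0N$ and $s\in P$. With probability at least $c_2p$, where $c_2=c_1^{k-1}$, the next $k-2$ arrivals are stored in new classes and the following one is forced to remove an item of class $s$.

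Put $\Psi(x)=\|x\|_1+M\|x\|_2$ with $M=2k/(c_2p)=O(n^{\varepsilon/4})$. Linearize the second term at $x$. The error vanishes as $\|x\|_2\to\infty$, and stored arrivals contribute at most $M\kappa n^{-\varepsilon}\sqrt{N\log n}=o(1)$ per step.

If $|P|>b_0N$, the one-step drift of $\Psi$ is at most $-1+o(1)$, by (2). Otherwise its drift over $k-1$ steps is at most $k-1-Mc_2p+o(1)\le-1$. Foster's criterion with state-dependent horizons [11, Chapter 19] gives stability. ∎

## 9. Conclusion and perspectives

### 9.1 Conclusion

The obstructions of [14, 15] are not typical. A random hypergraph is stabilizable without idling as soon as it has no isolated node. At polynomial degrees and for balanced arrivals, the choice of policy does not affect stability. In the polynomially sparse range it does not affect the order of the backlog either, and a single class of probability $Cp^{1/(k-1)}$ is enough to make idling necessary.

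### 9.2 Perspectives

These results concern typical hypergraphs and do not give a criterion for every hypergraph. Three questions remain open.

- Is every hypergraph whose incidence matrix has rank $n$ stabilizable without idling? The rank condition is necessary [10, 13].
- The measure in Theorem 2 is tailored to the hypergraph. Is the uniform measure stable under some non-idling policy when the degree is polylogarithmic?
- Our constants in Theorem 1 deteriorate like a tower of exponentials in $1/\varepsilon$. What is the smallest degree at which all non-idling policies are stable?
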